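\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\two}{{\rm II}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Id}{{\bf Id}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The fundamental theorem of submanifold theory below $L^2$]{The fundamental theorem of submanifold theory below $L^2$: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
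The fundamental theorem of submanifold theory recovers an isometric immersion of a simply-connected manifold $(\M^n,g)$ into $\R^{n+k}$ from a solution $\mathfrak S$ of the Gauss--Codazzi--Ricci equations. So far it has been available for $\mathfrak S\in L^2$ at best.

We prove it for solutions that are only distributions. The immersion lies in $W^{1+s,p}$, where $s\geq 2/3$, $sp\geq2$ and $p<\infty$. The dimension and codimension are arbitrary, and the metric may be as rough as the differential of the immersion. The classes $W^{5/3,3}$ and $C^{1,\alpha}$, $\alpha>2/3$, are covered. The range is sharp: the theorem fails for $sp<2$ in every positive codimension, and for $s<2/3$ in every codimension $k\geq3$. The proof corrects the mollified connection by a truncated commutator, which makes its curvature small in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Submanifold theory}
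The extrinsic geometry of an isometric immersion $\iota:(\M^n,g)\to\R^{n+k}$ is the pair $\mathfrak S=(\two,\na^E)$ formed by its second fundamental form and the connection on its normal bundle $E$. This pair solves the Gauss--Codazzi--Ricci equations. The \emph{fundamental theorem of submanifold theory} is the converse statement: on a simply-connected manifold, every solution comes from an isometric immersion, which is unique up to a rigid motion. A proof in the smooth category is given by Tenenblat \cite{Te}.

The regularity required of $\mathfrak S$ has been lowered in several stages. For surfaces, after the work of Hartman--Wintner \cite{HW}, S.~Mardare treated $\mathfrak S\in L^\infty$ \cite{M1} and $\mathfrak S\in L^p$ with $p>2$ \cite{M2}, and Litzinger \cite{Lit} reached $p=2$. In general dimension and codimension, Szopos \cite{Sz} treated $p>n$. Li--Su \cite{LS} used Coulomb--Uhlenbeck gauges to pass to the weak Morrey spaces $L^{q,n-q}_w$, $2<q\leq n$, which lie between $L^n$ and $L^2$.

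\subsection{The threshold $L^2$}
Let $\omega$ be the coframe and $\Omega$ the $\so(n+k)$-valued connection form determined by $(g,\mathfrak S)$; see \S\ref{sec:cartan}. The Gauss--Codazzi--Ricci equations say that $\Omega$ is \emph{flat}:
\begin{equation}\label{flat}
\mathfrak F_\Omega:=d\Omega+\Omega\wedge\Omega=0.
\end{equation}
The immersion is obtained from a Pfaff system followed by a Poincar\'e system:
\begin{equation}\label{pfaff}
dP+\Omega P=0,\qquad d\iota=P^\top\omega .
\end{equation}
In their work on the Skyrme model, Auckly--Kapitanski \cite[Lemma 3]{AK} solved the Pfaff system for every flat $L^2$-connection with compact structure group, in any dimension. The fundamental theorem for $\mathfrak S\in L^2$ and $\iota\in W^{2,2}$ follows from their lemma, and it is stated in the preprint \cite{Li}. We regard this as the state of the art.

One cannot go below $L^2$ by H\"older's inequality alone. However, $\Omega\wedge\Omega$ has the structure of a Jacobian, and Jacobians of $H^{1/2}$-maps are well defined \cite{BN}. So \eqref{flat} has a meaning for many distributions $\Omega$, and we are led to ask:

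\begin{question}\label{q}
For which $(s,p)$ does the fundamental theorem hold with $\iota\in W^{1+s,p}$?
\end{question}

\subsection{Our main result}
Throughout the paper,
$$\tfrac12<s\leq1,\qquad 2\leq p\leq\infty,\qquad W^{s,\infty}=C^{0,s},$$
and $\M$ is a connected smooth manifold without boundary, of dimension $n\geq2$ and not necessarily compact. We fix a smooth Euclidean vector bundle $E\to\M$ of rank $k\geq0$ and put $m=n+k$. The answer to Question~\ref{q} is the range
\begin{equation}\label{range}
s\geq\tfrac23,\qquad sp\geq2,\qquad (s,p)\neq\left(\tfrac23,\infty\right),
\end{equation}
apart from the excluded point, which we leave open. We begin with the case in which only $\two$ is rough.

\begin{theorem}\label{thm:crude}
Assume \eqref{range}. Let $\M$ be simply-connected, and let $g$ and $\na^E$ be smooth. Suppose that $\two\in W^{s-1,p}_\loc$ solves the Gauss--Codazzi--Ricci equations in the sense of distributions, the quadratic terms being the limits of those of the mollifications of $\two$. Then $(\two,\na^E)$ is the extrinsic geometry of an isometric immersion $\iota\in W^{1+s,p}_\loc(\M;\R^{n+k})$, which is unique up to a rigid motion.
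\end{theorem}

To allow rough $g$ and $\na^E$, we need a class of forms on which the wedge product is defined. Let $\Cl^{s,p}$ consist of the matrix-valued 1-forms that can be written locally as
\begin{equation}\label{class}
\Omega=d\phi+\beta,\qquad \phi\in W^{s,p},\qquad \beta\in L^{\max\{2,sp\}}\cap W^{1-s,p'}.
\end{equation}
Here $p'$ is the conjugate exponent. Note that $\Cl^{1,p}=L^p_\loc$; for $s=1$ we always take $\phi=0$. We show in \S\ref{sec:products} that for $\Omega\in\Cl^{s,p}$ the wedge squares of the mollifications converge, which defines $\Omega\wedge\Omega$. A \emph{weak solution of class $(s,p)$} is one whose connection form is flat and lies in $\Cl^{s,p}$. A \emph{realisation} of $\mathfrak S$ is an isometric immersion $\iota$ with extrinsic geometry $\mathfrak S$, together with the identification $N$ of $E$ with its normal bundle. Precise definitions are in \S\ref{sec:cartan}.

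\begin{theorem}\label{thm:main}
Assume \eqref{range}. Let $g\in W^{s,p}_\loc$ be a Riemannian metric on $\M$ with $g$ and $g^{-1}$ locally bounded.
\begin{enumerate}
\item If $\M$ is simply-connected, every weak solution of class $(s,p)$ has a realisation with $\iota\in W^{1+s,p}_\loc$ and $N\in W^{s,p}_\loc$. The realisation is unique up to a rigid motion.
\item Conversely, suppose that $p\leq3$ or $s>2/3$. Let $\iota\in W^{1+s,p}_\loc$ and $N\in W^{s,p}_\loc$ be such that $d\iota\oplus N:T\M\oplus E\to\R^{n+k}$ is a linear isometry at almost every point. Then $(\iota,N)$ realises exactly one $\mathfrak S$, and $\mathfrak S$ is a weak solution of class $(s,p)$.
\end{enumerate}
\end{theorem}

Part (2) shows that, under its assumptions, the decomposition \eqref{class} is necessary as well as sufficient. The case $s=1$ is the known one. There $|dP|=|\Omega|$, so $dP$ inherits any Morrey bound on $\Omega$, and the theorem of \cite{LS} is recovered. The new cases are those with $s<1$, in which $\two$ need not even be a measure. Since $W^{1,2}\cap L^\infty\subset W^{2/3,3}$ locally, parts (1) and (2) also show that every $L^2$-solution is of class $(2/3,3)$.

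Neither inequality in \eqref{range} can be relaxed.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a weak solution of class $(s,p)$ that has no realisation.
\begin{enumerate}
\item $sp<2$, $k\geq1$, and $\M$ is the Euclidean unit ball. The normal connection is trivial, and $\two$ belongs to weak $L^2$.
\item $s<2/3$, $k\geq3$, and $\M$ is the Euclidean unit ball.
\item $sp<2$ or $s<2/3$, $k\geq4$, and $\M$ is the round sphere $\mathbb S^n$.
\end{enumerate}
\end{theorem}

Thus, \emph{for $p<\infty$, the fundamental theorem holds in all dimensions and codimensions if and only if $s\geq2/3$ and $sp\geq2$.} In the H\"older scale it holds in $C^{1,\alpha}$ for $\alpha>2/3$ and fails for $\alpha<2/3$.

\subsection{Gauss--Codazzi--Ricci equations and Cartan formalism}\label{sec:cartan}
Let $\two$ be a symmetric $E$-valued 2-tensor and $\na^E$ a metric connection on $E$. Their coefficients are taken in the space $\mathscr N$ of distributions introduced in \S\ref{sec:products}, in which the usual first-order calculus is valid. Together with the Levi-Civita connection $\na$ of $g$, they define a metric connection $D$ on $T\M\oplus E$:
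$$D_XY=\na_XY+\two(X,Y),\qquad D_X\xi=-\mathcal S_\xi X+\na^E_X\xi,\qquad g(\mathcal S_\xi X,Y)=\two(X,Y)\cdot\xi .$$
Take local orthonormal frames $e_1,\dots,e_n$ of $T\M$ and $e_{n+1},\dots,e_m$ of $E$, of class $W^{s,p}\cap L^\infty$. For $T\M$ one may apply $g^{-1/2}$ to a coordinate frame. Let $\omega=(\omega^1,\dots,\omega^n,0,\dots,0)^\top$ be the dual coframe and write $De_b=\sum_ae_a\Omega^a_b$. Then
\begin{equation}\label{first}
\Omega=\begin{bmatrix}\Omega^T&-b^\top\\ b&\Omega^E\end{bmatrix},\qquad d\omega+\Omega\wedge\omega=0,
\end{equation}
where $b^\alpha_i=\two(\bullet,e_i)\cdot e_\alpha$. The second identity says that $\na$ is torsion-free and $\two$ is symmetric. The three blocks of \eqref{flat} are the Gauss, Codazzi and Ricci equations:
$$d\Omega^T+\Omega^T\wedge\Omega^T=b^\top\wedge b,\qquad db+b\wedge\Omega^T+\Omega^E\wedge b=0,\qquad d\Omega^E+\Omega^E\wedge\Omega^E=b\wedge b^\top .$$

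\begin{definition}\label{def}
The pair $\mathfrak S=(\two,\na^E)$ is a \emph{weak solution of class $(s,p)$} if near each point there are a chart and frames as above in which $\Omega\in\Cl^{s,p}$ and \eqref{flat} holds in the sense of distributions.

A \emph{realisation} of $\mathfrak S$ consists of a locally Lipschitz map $\iota:\M\to\R^m$ and a bundle map $N:E\to\R^m$ such that $\mathcal F=d\iota\oplus N$ is of class $H^{1/2}_\loc$, is a linear isometry at almost every point, and satisfies the Gauss--Weingarten equations $d(\mathcal Fe)=\mathcal FDe$ for all local sections $e$ of class $H^{1/2}\cap L^\infty$.
\end{definition}

In terms of the $O(m)$-valued function $F=(\mathcal Fe_1,\dots,\mathcal Fe_m)$, a realisation is a solution of
\begin{equation}\label{GW}
dF=F\Omega,\qquad d\iota=F\omega .
\end{equation}
This is \eqref{pfaff} with $P=F^\top$.

\subsection{Isometric immersions from almost flat connections}
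A smooth connection whose curvature is small in $L^1$ has an almost parallel frame. If $\Omega\in L^2$ is flat, its mollifications are of this kind. For $s<1$ their curvature may blow up, but its bad part is exact: it equals $-dR$ for a quadratic commutator $R$. We add $R$ to the mollified connection. At scale $\varepsilon$, if $\phi$ oscillates by $\rho$, this replaces an error $\varepsilon^{-2}\rho^2$ by an error $\varepsilon^{-2}\rho^3$. Making the correction only where $\rho\lesssim1$, we are left with
$$\varepsilon^{-2}\int\min\{\rho^2,\rho^3\}\,dx .$$
This quantity tends to zero in the range \eqref{range}.

\subsection{Organisation and remarks}
In \S\ref{sec:prelim} we define the products that we need. In \S\ref{sec:gauge} we solve the Pfaff system. Theorems~\ref{thm:crude} and \ref{thm:main} are proved in \S\ref{sec:proof}, and Theorem~\ref{thm:sharp} in \S\ref{sec:sharp}. A weak compactness theorem is deduced in \S\ref{sec:compact}.

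The exponent $2/3$ is familiar from the opposite direction, in which one starts with an immersion and studies its curvature or rigidity. See Conti--De Lellis--Sz\'ekelyhidi \cite{CDS}, Li--Pakzad--Schikorra \cite{LPS}, and Newell--Nguyen \cite{NN}; the last paper develops Cartan's equations for $C^0\cap H^{1/2}$-frames on surfaces. The closest existence results for distributional coefficients are those of Stepanov--Trevisan \cite{ST}. They solve Pfaff systems driven by differentials of H\"older functions of exponent above $2/3$, under involutivity conditions on the driving functions. Their results overlap with Lemma~\ref{lem:key} for certain exact H\"older forms $\Omega=d\phi$.

Several of our tools are adapted from elsewhere. The commutator estimate follows Constantin--E--Titi \cite{CET} and \cite{CDS}. The estimate for parallel transport is a form of Young's argument \cite{Y}. The decomposition \eqref{class} is a non-abelian analogue of Mironescu's factorisation of circle-valued maps \cite{Mi}. The counterexample for $s<2/3$ rests on the extension theorem of Wenger--Young \cite{WY}.

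We do not decide existence at the point $(s,p)=(2/3,\infty)$, although Remark~\ref{rem:endpoint} covers the little H\"older space there. Also, our example for $s<2/3$ has a rough normal connection. We do not know whether the theorem fails for $s<2/3$ and $sp\geq2$ when $k\leq2$, or when $\na^E$ is smooth.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
Matrices carry the operator norm, $B_r\subset\R^n$ is the open ball of radius $r$ about the origin, and $\delta_hf=f(\bullet+h)-f$. We fix an even function $0\leq\eta\in C_c^\infty(B_1)$ of integral one. For a function, distribution or form $f$ that is not itself a member of an indexed family, we write
$$f_j:=2^{jn}\eta(2^j\bullet)*f,\qquad j=0,1,2,\dots$$

For non-integer $\sigma$ we put $W^{\sigma,q}=B^\sigma_{q,q}$ and $H^\sigma=W^{\sigma,2}$. If $0<\sigma<1$, then $[\bullet]_{W^{\sigma,q}}$ is the Gagliardo seminorm, or the H\"older seminorm if $q=\infty$. Let $\mu_q(t)=\sup_{|h|\leq t}\|\delta_hf\|_{L^q}$. We use the following standard facts on $\R^n$, for $0<\sigma<1$ and $1\leq q\leq\infty$; see \cite{BL,Tr}.
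\begin{enumerate}
\item[(F1)] $\|f\|_{W^{\sigma,q}}\simeq\|f\|_{L^q}+\big\|\big(2^{j\sigma}\mu_q(2^{-j})\big)_{j\geq0}\big\|_{\ell^q}$.
\item[(F2)] $\big\|\sum_{j\geq0}w^j\big\|_{W^{\sigma,q}}\lesssim\big\|\big(2^{j\sigma}(\|w^j\|_{L^q}+2^{-j}\|\na w^j\|_{L^q})\big)_{j\geq0}\big\|_{\ell^q}$.
\item[(F3)] If $q>1$, each partial derivative $\p$ maps $W^{\sigma,q}$ boundedly into $(W^{1-\sigma,q'})^*$.
\item[(F4)] $W^{\sigma,q}_\loc\subset W^{\tilde\sigma,\tilde q}_\loc$ compactly if $\tilde\sigma<\sigma$ and $\tilde q\leq q$.
\end{enumerate}

\begin{lemma}\label{lem:rho}
Let $s<1$ and let $f\in W^{s,p}(\R^n)$ have compact support. Put
$$\rho_j(x)=[f(x+2^{-j}\bullet)]_{H^{1/2}(B_2)},\qquad c_j=2^{js}\|\rho_j\|_{L^p},\qquad \Pi_j=4^j\int\min\{\rho_j^2,\rho_j^3\}\,dx.$$
\begin{enumerate}
\item $|f_{j+1}-f_j|+2^{-j}(|\na f_j|+|\na f_{j+1}|)+4^{-j}(|\na^2f_j|+|\na^2f_{j+1}|)\lesssim\rho_j$.
\item $\|(c_j)\|_{\ell^p}\lesssim\|f\|_{W^{s,p}}$.
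\item We have $\Pi_j\to0$ provided that
\begin{equation}\label{small}
\|\delta_hf\|_{L^q}=o\big(|h|^{2/q}\big)\quad\text{as }h\to0,\quad\text{for some }q\in\,]2,3].
\end{equation}
Condition \eqref{small} is automatic in the range \eqref{range}.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term in (1) is the norm of a bounded linear function of $f(x+2^{-j}\bullet)\in L^2(B_2)$ that vanishes on constants. This gives (1). For $q\geq2$, Minkowski's inequality in $L^{q/2}$ yields
\begin{equation}\label{mink}
\|\rho_j\|_{L^q}^2\lesssim\int_0^4\mu_q(2^{-j}\tau)^2\,\tau^{-2}\,d\tau .
\end{equation}
Hence $c_j^2\lesssim\sum_{i\geq j-2}2^{-(2s-1)(i-j)}\big(2^{is}\mu_p(2^{-i})\big)^2$. As $s>1/2$, (2) follows from (F1) and Young's convolution inequality in $\ell^{p/2}$.

Under \eqref{small}, dominated convergence in \eqref{mink} gives $\|\rho_j\|_{L^q}=o(2^{-2j/q})$, because $4/q>1$. So $\Pi_j\leq4^j\|\rho_j\|_{L^q}^q\to0$. Finally, assume \eqref{range} and take $q=\min\{p,3\}$. Then $q>2$ and $s\geq2/q$. By (F1), $\mu_q(t)\lesssim\mu_p(t)=o(t^s)$ if $p<\infty$. If $p=\infty$, then $\mu_3(t)=O(t^s)$ with $s>2/3$.
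\end{proof}

\subsection{Products}\label{sec:products}
Let $0<\sigma<1$ and $1<q\leq\infty$. For $u\in W^{\sigma,q}$ and $v\in W^{1-\sigma,q'}$, we define $v\,\p u$ by $\av{v\,\p u,\zeta}=\av{\p u,\zeta v}$, using (F3). It is the limit of $v_j\,\p u$, so it does not depend on the choice of $(\sigma,q)$.

\begin{lemma}\label{lem:comm}
The commutator $K^j=(v\,\p u)_j-v_j\,\p u_j$ tends to $0$ in $L^1(\R^n)$, and
$$|K^j(x)|+2^{-j}|\na K^j(x)|\lesssim 2^j\,[u(x+2^{-j}\bullet)]_{W^{\sigma,q}(B_2)}\,[v(x+2^{-j}\bullet)]_{W^{1-\sigma,q'}(B_2)} .$$
\end{lemma}

\begin{proof}
For the estimate we may assume, by translation and scaling, that $x=0$ and $j=0$. Adding constants to $u$ and $v$ does not change $K^0$, so we may assume that both have mean zero on $B_2$. Their norms on $B_2$ are then controlled by their seminorms, and the estimate follows from (F3) after multiplying by a cut-off.

With $\varepsilon=2^{-j}$, the right-hand side equals $\varepsilon^{-n}[u]_{W^{\sigma,q}(x+B_{2\varepsilon})}[v]_{W^{1-\sigma,q'}(x+B_{2\varepsilon})}$. By H\"older's inequality and Fubini's theorem,
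$$\|K^j\|_{L^1}\lesssim[u]_{W^{\sigma,q}}\left(\iint_{|y-z|<4\varepsilon}\frac{|v(y)-v(z)|^{q'}}{|y-z|^{n+(1-\sigma)q'}}\,dy\,dz\right)^{1/q'}\longrightarrow0 .\qedhere$$
\end{proof}

For $\Omega=d\phi+\beta\in\Cl^{s,p}$ we now define
\begin{equation}\label{wedge}
\Omega\wedge\Omega:=d(\phi\,d\phi)+d\phi\wedge\beta+\beta\wedge d\phi+\beta\wedge\beta .
\end{equation}
The first term uses $(\sigma,q)=(1/2,2)$, the next two use $(\sigma,q)=(s,p)$, and the last is in $L^1_\loc$. By Lemma~\ref{lem:comm},
\begin{equation}\label{RG}
(\Omega\wedge\Omega)_j-\Omega_j\wedge\Omega_j=dR^j+G^j,\qquad R^j:=(\phi\,d\phi)_j-\phi_j\,d\phi_j,
\end{equation}
where $R^j$ and $G^j$ tend to $0$ in $L^1_\loc$. In particular $\Omega_j\wedge\Omega_j\to\Omega\wedge\Omega$ as distributions. Hence \eqref{wedge} is independent of the decomposition, and it is the pointwise product if $\Omega\in L^2_\loc$.

For the first-order calculus, let $\mathscr R$ be the algebra $H^{1/2}_\loc\cap L^\infty_\loc$. Let $\mathscr N$ consist of the distributions that are locally finite sums $\sum_ia^iu^i$, with $a^i\in\mathscr R$ and $u^i\in H^{-1/2}_\loc$. Forms in $\Cl^{s,p}$ have coefficients in $H^{-1/2}_\loc\subset\mathscr N$.

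\begin{lemma}\label{lem:calc}
The rule $f\sum_ia^iu^i:=\sum_i(fa^i)u^i$ makes $\mathscr N$ a module over $\mathscr R$, and $\p(fa)=f\,\p a+a\,\p f$ for all $f,a\in\mathscr R$.
\end{lemma}

\begin{proof}
The functions $f_j$ are locally uniformly bounded and converge to $f$ in $H^{1/2}_\loc$ and almost everywhere. By dominated convergence in the Gagliardo seminorm, $f_ja\to fa$ in $H^{1/2}_\loc$ for each $a\in\mathscr R$. So $\sum_i(fa^i)u^i=\lim_jf_j\sum_ia^iu^i$ depends only on $f$ and on the distribution $\sum_ia^iu^i$. The Leibniz rule is the limit of $\p(f_ja)=f_j\,\p a+a\,\p f_j$.
\end{proof}

The construction of the Levi-Civita connection, the identities \eqref{first}, and changes of frame use only this module structure and the Leibniz rule. They are therefore valid in our setting, and so is the equivalence of Definition~\ref{def} with \eqref{GW}.

\section{Gauge theory below $L^2$}\label{sec:gauge}

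In this section $B=B_1$.

\subsection{Smooth connections with small curvature}

\begin{lemma}\label{lem:radial}
For every smooth $\so(m)$-valued 1-form $A$ on $\overline B$ there is a smooth map $P:\overline B\to SO(m)$ with $\|dP+AP\|_{L^1(B)}\lesssim\|\mathfrak F_A\|_{L^1(B)}$.
\end{lemma}

\begin{proof}
For $y\in B$, let $P^y(x)$ be the parallel transport of $A$ along the segment from $y$ to $x$. Put $A^y=(P^y)^\top(dP^y+AP^y)$. Then $A^y(x)[x-y]=0$ and $\mathfrak F_{A^y}=(P^y)^\top\mathfrak F_AP^y$. Cartan's formula for the Lie derivative along $x-y$ gives the radial gauge identity
$$A^y(x)=\int_0^1t\,\mathfrak F_{A^y}\big(tx+(1-t)y\big)[x-y,\bullet]\,dt .$$
Integrate the norm over $(x,y)\in B\times B$, first in $x$ if $t\geq1/2$ and first in $y$ otherwise. This gives $\int_B\|A^y\|_{L^1(B)}\,dy\lesssim\|\mathfrak F_A\|_{L^1(B)}$. Take $P=P^y$ for a suitable $y$.
\end{proof}

\subsection{Key Lemma on the Pfaff system}

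\begin{lemma}\label{lem:key}
Let $\Omega=d\phi+\beta$, with $\phi$ and $\beta$ as in \eqref{class}, be $\so(m)$-valued and flat on a neighbourhood $U$ of $\overline B$. If $s<1$, assume that $\phi$ satisfies \eqref{small} locally; this is automatic in the range \eqref{range}. Then there is $P\in W^{s,p}(B;SO(m))$ such that $dP+\Omega P=0$ in $B$. Its norm is bounded in terms of $\|\phi\|_{W^{s,p}(U)}$, $\|\beta\|_{L^{sp}(U)}$, $U$, $m$, $s$ and $p$.
\end{lemma}

\begin{proof}
Replace $\phi$ and $\beta$ by their antisymmetric parts, and multiply them by a cut-off equal to one near $\overline B$. They are now defined on $\R^n$ with compact support. Let $\rho_j$, $c_j$ and $\Pi_j$ be associated with $f=\phi$ by Lemma~\ref{lem:rho}, so that $\Pi_j\to0$. If $s=1$, these quantities are all zero.

\smallskip\noindent{\bf Step 1.} We construct almost parallel frames. For large $j$, flatness and \eqref{RG} give
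$$\mathfrak F_{\Omega_j}=-dR^j-G^j\qquad\text{on }\overline B .$$
The left-hand side is antisymmetric, so we may replace $R^j$ and $G^j$ by their antisymmetric parts. By Lemma~\ref{lem:comm},
$$|R^j|+2^{-j}|\na R^j|\lesssim2^j\rho_j^2 .$$
Let $\chi$ be a smooth, compactly supported scalar function on the space of values of $R^j$, equal to one on the unit ball. Put
$$T^j=\chi(2^{-j}R^j)\,R^j,\qquad A^j=\Omega_j+T^j .$$
Then $|T^j|\lesssim2^j\min\{1,\rho_j^2\}$ and $|\na T^j|\lesssim|\na R^j|$. Moreover $T^j=R^j$ on the open set $\{|R^j|<2^j\}$, outside which $\rho_j\gtrsim1$. Since $|d\phi_j|\lesssim2^j\rho_j$, we obtain
$$|d(T^j-R^j)|+|d\phi_j||T^j|+|T^j|^2\lesssim4^j\min\{\rho_j^2,\rho_j^3\} .$$
The curvature of the corrected connection is
$$\mathfrak F_{A^j}=-G^j+d(T^j-R^j)+\Omega_j\wedge T^j+T^j\wedge\Omega_j+T^j\wedge T^j .$$
We treat the terms containing $\beta_j$ by the Cauchy--Schwarz inequality, and find
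$$\|\mathfrak F_{A^j}\|_{L^1(B)}\lesssim\|G^j\|_{L^1(B)}+\Pi_j+\|\beta\|_{L^2}\Pi_j^{1/2}\longrightarrow0 .$$
Also $\|T^j\|_{L^2}^2\lesssim\Pi_j\to0$. Lemma~\ref{lem:radial}, applied to $A^j$, thus gives smooth maps $P^j:\overline B\to SO(m)$ with
\begin{equation}\label{approx}
Z^j:=dP^j+\Omega_jP^j\longrightarrow0\qquad\text{in }L^1(B).
\end{equation}

\smallskip\noindent{\bf Step 2.} We estimate the increments of $P^J$, uniformly in $J$. Let $x,x+h\in B$, and choose the integer $l\geq0$ with $2^{-l}\leq|h|<2^{1-l}$. Write $\av{w}=\int_0^1|w(x+th)|\,dt$. For $0\leq t\leq1$ put $a_j(t)=h\cdot\na\phi_j(x+th)$, and let $V_j(t)\in SO(m)$ solve
$$V_j'=-a_jV_j,\qquad V_j(0)=\Id .$$
Differentiating $V_J^\top P^J$ along the segment and using \eqref{approx}, we get
$$|\delta_hP^J(x)|\lesssim|V_J(1)-\Id|+|h|\av{\beta_J}+|h|\av{Z^J} .$$

To bound the first term, we compare consecutive scales. Let $u(t)=(\phi_{j+1}-\phi_j)(x+th)$, so that $u'=a_{j+1}-a_j$. Then
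$$(V_j^\top V_{j+1})'=-V_j^\top u'\,V_{j+1},\qquad \big(V_j^\top(\Id+u)V_{j+1}\big)'=V_j^\top(a_ju-ua_{j+1})V_{j+1}.$$
We integrate the first identity if $j<l$ and the second if $j\geq l$. By Lemma~\ref{lem:rho}(1),
$$|V_{j+1}(1)-V_j(1)|\lesssim\begin{cases}2^{j-l}\av{\rho_j},&j<l,\\ \rho_j(x)+\rho_j(x+h)+2^{j-l}\av{\rho_j^2},&j\geq l.\end{cases}$$
Likewise $|V_0(1)-\Id|\lesssim2^{-l}\av{\rho_0}$. Hence $|V_J(1)-\Id|\lesssim I_1+I_2$, where
$$I_1=\sum_{j\leq l}2^{j-l}\av{\rho_j}+\sum_{j\geq l}\big(\rho_j(x)+\rho_j(x+h)\big),\qquad I_2=\sum_{j\geq l}2^{j-l}\av{\rho_j^2}.$$
Put $\Theta(x,h)=I_1+I_2^{1/2}$. Since $|\delta_hP^J|\leq2$, we conclude that
\begin{equation}\label{incr}
|\delta_hP^J(x)|\lesssim\Theta(x,h)+\min\{1,|h|\av{\beta_J}\}+\min\{1,|h|\av{Z^J}\}.
\end{equation}
If $s=1$ then $\Theta=0$. If $s<1$, taking norms in $x$ gives
\begin{align*}
2^{ls}\|I_1\|_{L^p}&\lesssim\sum_{j\leq l}2^{-(1-s)(l-j)}c_j+\sum_{j\geq l}2^{-s(j-l)}c_j,\\
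2^{2ls}\|I_2\|_{L^{p/2}}&\leq\sum_{j\geq l}2^{-(2s-1)(j-l)}c_j^2 .
\end{align*}
By Young's inequality and Lemma~\ref{lem:rho}(2), there is a sequence $(\tilde c_l)$ with
\begin{equation}\label{Theta}
\|\Theta(\bullet,h)\|_{L^p}\leq2^{-ls}\tilde c_l,\qquad\|(\tilde c_l)\|_{\ell^p}\lesssim\|\phi\|_{W^{s,p}} .
\end{equation}

\smallskip\noindent{\bf Step 3.} We pass to the limit. The square of the last term in \eqref{incr} is at most $|h|\av{Z^J}$. So \eqref{incr} and \eqref{Theta} give $\|\delta_hP^J\|_{L^2(B\cap(B-h))}\leq C|h|^{1/2}$, with $C$ independent of $J$. Thus $(P^J)$ is bounded in $H^\sigma(B)$ for every $\sigma<1/2$.

Fix $\sigma\in\,]1-s,1/2[$. A subsequence converges in $H^\sigma(B)$ and almost everywhere to a map $P:B\to SO(m)$. Since $\phi_J\to\phi$ in $H^{1-\sigma}$ and $\beta_J\to\beta$ in $L^2$, (F3) and \eqref{approx} yield $dP+\Omega P=0$. If $s=1$, then $dP=-\Omega P\in L^p$ and we are done.

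\smallskip\noindent{\bf Step 4.} It remains to prove that $P\in W^{s,p}(B)$ when $s<1$. Along a further subsequence, $\av{\beta_J-\beta}$ and $\av{Z^J}$ tend to zero for almost every $(x,h)$. Hence
$$|\delta_hP(x)|\lesssim\Theta(x,h)+\min\{1,|h|\av{\beta}\}.$$
If $p=\infty$, the right-hand side is $O(|h|^s)$. Let $p<\infty$. We have $\av{\beta}\leq M_\nu\beta(x)$, where $M_\nu$ is the one-dimensional maximal operator in the direction $\nu=h/|h|$. Moreover,
$$\int_0^\infty\min\{1,\tau\lambda\}^p\,\tau^{-1-sp}\,d\tau=C(s,p)\,\lambda^{sp}\qquad(\lambda\geq0).$$
As $sp>1$, the operators $M_\nu$ are bounded on $L^{sp}$ uniformly in $\nu$. Using polar coordinates in $h$, together with \eqref{Theta}, we arrive at
$$[P]^p_{W^{s,p}(B)}\lesssim\|\phi\|^p_{W^{s,p}}+\|\beta\|^{sp}_{L^{sp}} .\qedhere$$
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
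Steps 1 and 2 prove part (1). Steps 3 and 4 prove part (2).

\smallskip\noindent{\bf Step 1.} We first construct local realisations. Near a given point, take a chart and frames as in Definition~\ref{def}. On a small ball, Lemma~\ref{lem:key} provides an $SO(m)$-valued $F=P^\top\in W^{s,p}$ with $dF=F\Omega$. By Lemma~\ref{lem:calc} and \eqref{first},
$$d(F\omega)=F(\Omega\wedge\omega+d\omega)=0 .$$
Hence $F\omega=d\iota$ for some map $\iota$. As $W^{s,p}\cap L^\infty$ is an algebra, $\iota$ is Lipschitz and lies in $W^{1+s,p}$. Let $Ne_{n+1},\dots,Ne_m$ be the last $k$ columns of $F$. Then \eqref{GW} holds, so $(\iota,N)$ is a realisation.

\smallskip\noindent{\bf Step 2.} Let $(\iota,N)$ and $(\hat\iota,\hat N)$ be two realisations over a connected open set. In any local frame, Lemma~\ref{lem:calc} gives
$$d(\hat FF^\top)=\hat F(\Omega+\Omega^\top)F^\top=0 .$$
So $\hat{\mathcal F}\mathcal F^{-1}$ is a constant matrix $Q\in O(m)$. It follows that $\hat N=QN$ and $\hat\iota=Q\iota+c$, with $Q$ and $c\in\R^m$ uniquely determined. By this and Step~1, the germs of realisations form a covering space of $\M$. If $\M$ is simply-connected, this covering has a global section. Part (1) follows.

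\smallskip\noindent{\bf Step 3.} Now let $(\iota,N)$ be as in (2). In local frames we have $F\in W^{s,p}$, with values in $O(m)$, and $d\iota=F\omega$. Equation \eqref{GW} forces $\Omega=F^\top dF$. This form is antisymmetric, and $d(F\omega)=0$ gives $d\omega+\Omega\wedge\omega=0$. Hence its tangential block is the Levi-Civita connection, and its other blocks define a symmetric $\two$ and a metric connection $\na^E$. We must show that $\Omega$ lies in $\Cl^{s,p}$ and is flat.

If $s=1$, then $\Omega\in L^p$ and $d\Omega=dF^\top\wedge dF=-\Omega\wedge\Omega$. So let $s<1$. Multiply $F$ by a cut-off equal to one near a closed ball $\overline B$. Let $\rho_j$, $c_j$ and $\Pi_j$ be associated with $f=F$, and put $\tau_j=\min\{1,\rho_j\}$. These functions are supported in a fixed compact set. As $F$ is bounded, Lemma~\ref{lem:rho}(1) holds with $\tau_j$ in place of $\rho_j$.

With $u^j=F_{j+1}-F_j$ we have
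$$F_{j+1}^\top dF_{j+1}-F_j^\top dF_j=d\phi^j+\beta^j,\qquad\phi^j=F_j^\top u^j,\quad\beta^j=(u^j)^\top dF_{j+1}-dF_j^\top u^j,$$
and
$$|\phi^j|+2^{-j}|\na\phi^j|\lesssim\tau_j,\qquad|\beta^j|+2^{-j}|\na\beta^j|\lesssim2^j\tau_j^2 .$$
By (F2), $\phi=\sum_j\phi^j$ lies in $W^{s,p}$. The partial sums are bounded in $W^{s,p}$ and converge in $H^{1/2}$.

Next, $H=\sup_j2^{js}\rho_j$ lies in $L^p$ by Lemma~\ref{lem:rho}(2). Splitting the sum at $2^{js}=H$ gives
$$\sum_j|\beta^j|\lesssim\sum_j2^j\min\{1,2^{-2js}H^2\}\lesssim H^{1/s}\in L^{sp}.$$
So $\beta=F_0^\top dF_0+\sum_j\beta^j$ lies in $L^{sp}$, and the series converges in $L^2$.

It also converges in $W^{1-s,p'}$. By (F2), it suffices to show that $\kappa_j=2^{j(2-s)}\|\tau_j^2\|_{L^{p'}}$ belongs to $\ell^{p'}$. If $p\leq3$, then $2p'\geq p$ and $\tau_j^{2p'}\leq\rho_j^p$, whence
$$\kappa_j^{p'}\leq2^{j((2-s)p'-sp)}c_j^p=2^{jp'(2-sp)}c_j^p\leq c_j^p .$$
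If $p>3$, then $p'<p/2$ and $\kappa_j\lesssim2^{j(2-3s)}c_j^2$, which decays geometrically because $s>2/3$ in this case. Since $F_J^\top dF_J\to\Omega$ as distributions, we conclude that $\Omega=d\phi+\beta\in\Cl^{s,p}$.

\smallskip\noindent{\bf Step 4.} Put $A^J=F_J^\top dF_J$. The modes of convergence found in Step~3 allow us to pass to the limit in each of the four terms of \eqref{wedge}. Hence $\mathfrak F_{A^J}\to\mathfrak F_\Omega$ as distributions.

Let $C=\Id-F_JF_J^\top$ and $\tilde C=\Id-F_J^\top F_J$. From $dF_J\,F_J^\top=-dC-F_J\,dF_J^\top$ we obtain
$$\mathfrak F_{A^J}=\tilde C\,dF_J^\top\wedge dF_J-F_J^\top dC\wedge dF_J .$$
On $B$, for large $J$, we have $C=(FF^\top)_J-F_JF_J^\top$. This expression is quadratic in $F$ and is unchanged when a constant is added to $F$. The same holds for $\tilde C$. So $|\tilde C|+2^{-J}|\na C|\lesssim\tau_J^2$, and
$$\|\mathfrak F_{A^J}\|_{L^1(B)}\lesssim4^J\int\tau_J^3\,dx\leq\Pi_J\longrightarrow0 .$$
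Thus $\Omega$ is flat, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crude}]
By Theorem~\ref{thm:main}, it suffices to check that $\Omega\in\Cl^{s,p}$ in smooth frames. This is clear if $s=1$. If $s<1$, both $\Omega$ and $d\Omega$ lie in $W^{s-1,p}_\loc$: the diagonal blocks are smooth, and the Codazzi equation is linear with smooth coefficients.

For a cut-off $\zeta$, solve $(dd^*+d^*d)u=\zeta\Omega$ on $\R^n$ by the Newtonian potential. Then $du$ solves the same equation with right-hand side $d(\zeta\Omega)$. By elliptic regularity, $u$ and $du$ both lie in $W^{s+1,p}_\loc$. So $\zeta\Omega=d\phi+\beta$, where $\phi=d^*u$ and $\beta=d^*du$ both lie in $W^{s,p}_\loc$. Now \eqref{class} follows from (F4).
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

All our examples come from one closed plane curve, which encloses zero area but has non-trivial holonomy. Let $\vartheta$ be the polar angle in $\R^2$ and put
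$$f(\vartheta)=a+\cos2\vartheta+\cos3\vartheta,\qquad a=\sqrt{11/2},\qquad v(x)=|x|f(\vartheta).$$
Then $\na v=\Gamma(\vartheta)$, where $\Gamma^1+i\Gamma^2=(f+if')e^{i\vartheta}$. Let $w=\Gamma^1(\Gamma^2)'-\Gamma^2(\Gamma^1)'=f(f+f'')$. A direct computation gives
\begin{align*}
\Gamma^1&=\left(a+\tfrac32\right)\cos\vartheta+2\cos2\vartheta-\tfrac12\cos3\vartheta-\cos4\vartheta,\\
w&=-\tfrac{11}2\cos\vartheta-2a\cos2\vartheta-7a\cos3\vartheta-\tfrac32\cos4\vartheta-\tfrac{11}2\cos5\vartheta-4\cos6\vartheta .
\end{align*}
Hence
\begin{equation}\label{moments}
\int_0^{2\pi}w\,d\vartheta=0,\qquad\int_0^{2\pi}\Gamma^1w\,d\vartheta=-2\pi\left(3a+\tfrac{27}8\right)\neq0 .
\end{equation}
By the first identity, there is a smooth periodic function $z$ with $z'=\Gamma^1(\Gamma^2)'$.

Let $X=E_{31}-E_{13}$ and $Y=E_{32}-E_{23}$ in $\so(3)$, where the $E_{ij}$ are the elementary matrices. They satisfy $[X,[X,Y]]=-Y$ and $[Y,[X,Y]]=X$. Put $\Phi=\Gamma^1X+\Gamma^2Y$.

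\begin{lemma}\label{lem:hol}
For small $t\neq0$, the solution of $U'=-t\Phi'U$ with $U(0)=\Id$ satisfies $U(2\pi)\neq\Id$.
\end{lemma}

\begin{proof}
Let $W=e^{t\Phi}U$. Since $(e^{t\Phi})'e^{-t\Phi}=\int_0^te^{\tau\,{\rm ad}\,\Phi}\Phi'\,d\tau$, we have
$$W'W^{-1}=-\tfrac{t^2}2[\Phi,\Phi']-\tfrac{t^3}3[\Phi,[\Phi,\Phi']]+O(t^4).$$
Here $[\Phi,\Phi']=w[X,Y]$ and $[\Phi,[\Phi,\Phi']]=w(\Gamma^2X-\Gamma^1Y)$. By \eqref{moments},
$$W(2\pi)W(0)^{-1}=\Id-\frac{t^3}3\int_0^{2\pi}w\,(\Gamma^2X-\Gamma^1Y)\,d\vartheta+O(t^4)\neq\Id .$$
As $\Phi$ is periodic, the lemma follows.
\end{proof}

We also use the following result. Let $\mathbb H$ be $\R^3$ with the Heisenberg product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$ and the Carnot--Carath\'eodory distance.

\begin{theorem}[{Wenger--Young \cite[Theorem 1.1]{WY}}]\label{thm:WY}
If $\alpha<2/3$, every $\alpha$-H\"older map from a subset of $\R^2$ to $\mathbb H$ extends to an $\alpha$-H\"older map on $\R^2$.
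\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $t$ as in Lemma~\ref{lem:hol}.

\smallskip\noindent{\bf Step 1.} We construct $(\psi^1,\psi^2,\psi^3):\R^2\to\R^3$, equal to $(\Gamma,z)(\vartheta)$ for $|x|\geq1/4$, such that
\begin{equation}\label{contact}
\psi^1,\psi^2\in W^{s,p}_\loc,\qquad\psi^1\,d\psi^2=d\psi^3 .
\end{equation}

If $sp<2$, let $\psi=(\Gamma,z)(\vartheta)$ on all of $\R^2\setminus\{0\}$. Then $|\delta_h\psi(x)|\lesssim\min\{1,|h|/|x|\}$. So $\|\delta_h\psi\|_{L^q}=O(|h|^{2/q})$ for every $q>2$, and $\psi\in W^{s,p}_\loc$ by (F1) and (F4). Moreover $\psi\in W^{1,1}_\loc\cap L^\infty$, and the identity in \eqref{contact} holds almost everywhere, hence in the sense of distributions.

If $s<2/3$, choose $\alpha\in\,]s,2/3[$. The curve $(\Gamma,z)$ is closed and horizontal in $\mathbb H$. So $(\Gamma,z)(\vartheta)$ is a bounded Lipschitz map from $\{|x|\geq1/4\}$ to $\mathbb H$, and in particular it is $\alpha$-H\"older. Let $\psi$ be an extension given by Theorem~\ref{thm:WY}. The Carnot--Carath\'eodory distance of $(x,y,z)$ from the identity is comparable to $|x|+|y|+|z|^{1/2}$. Therefore
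\begin{equation}\label{box}
|\delta_h\psi^1|+|\delta_h\psi^2|\lesssim|h|^\alpha,\qquad|\delta_h\psi^3-\psi^1\,\delta_h\psi^2|\lesssim|h|^{2\alpha}.
\end{equation}
Integrating the second estimate against the gradient of the mollifier, and using the first to replace $\psi^1$ by $\psi^1_j$, we find
$$d\psi^3_j-\psi^1_j\,d\psi^2_j=O\big(2^{j(1-2\alpha)}\big)\longrightarrow0 .$$
This proves \eqref{contact}.

\smallskip\noindent{\bf Step 2.} Let $\M$ be the unit ball of $\R^n$ or the unit sphere of $\R^{n+1}$. Let $\varpi:\M\to\R^2$ be given by the first two coordinates. Then \eqref{contact} holds for $\psi\circ\varpi$ in suitable charts. Indeed, in the first case $\varpi$ is a submersion along $\varpi^{-1}(0)$, and $\psi$ is smooth elsewhere. In the second case, \eqref{box} is preserved by composition with smooth maps. Put
$$\phi=t\,(\psi^1X+\psi^2Y)\circ\varpi .$$
Then $d\phi\in\Cl^{s,p}$, with $\beta=0$. It is closed, and $d\phi\wedge d\phi=0$ by \eqref{contact}, since $d\phi_j\wedge d\phi_j$ is $t^2[X,Y]$ times the wedge product of the differentials of the two mollified components. So $d\phi$ is flat.

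We take $E$ trivial and define $\mathfrak S$ as follows.
\begin{enumerate}
\item Take $\psi$ from the case $sp<2$. Let $\na^E=d$ and $\two=t\,\na^2(v\circ\varpi)\,e_{n+1}$. In the standard frames, $\Omega$ is $d\phi$ acting on the span of $e_1,e_2,e_{n+1}$. Since $|\two|\lesssim1/|\varpi|$, it lies in weak $L^2$.
\item Let $\two=0$, and let $\Omega^E$ be $d\phi$ acting on the span of $e_{n+1},e_{n+2},e_{n+3}$.
\item Let $\two$ be the second fundamental form of the unit sphere, in the direction $e_{n+1}$. Let $\Omega^E$ be $d\phi$ acting on the span of $e_{n+2},e_{n+3},e_{n+4}$.
\end{enumerate}
In each case $\Omega$ is the direct sum of $d\phi$ and a smooth flat form. So $\mathfrak S$ is a weak solution of class $(s,p)$.

\smallskip\noindent{\bf Step 3.} Suppose that a realisation exists. Let $F^*$ be the $m\times3$ matrix formed by the images of the three frame vectors on which $d\phi$ acts. It is defined on all of $\M$, has orthonormal columns, and satisfies $dF^*=F^*d\phi$.

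There is a smooth closed curve in $\M$ that $\varpi$ maps diffeomorphically onto the circle of radius $1/2$. Near this curve $\phi$ is smooth, so $F^*$ is smooth there by bootstrapping. Along the curve, $(F^*)'=tF^*\Phi'$, and hence $F^*U$ is constant. Since $F^*(2\pi)=F^*(0)$ is injective, $U(2\pi)=\Id$. This contradicts Lemma~\ref{lem:hol}.
\end{proof}

\begin{remark}\label{rem:endpoint}
{\rm The proof of Theorem~\ref{thm:main}(1) uses \eqref{range} only through \eqref{small}. It therefore applies to a weak solution of any class $(s,p)$ whose potentials $\phi$ satisfy \eqref{small} locally, for instance if they lie in the little H\"older space $c^{0,2/3}$. By Example (1), one cannot replace $o$ by $O$ in \eqref{small} for any $q\in\,]2,3]$. In that example $\Omega\wedge\Omega$ also vanishes almost everywhere as a pointwise product. So the fundamental theorem has no $W^{2,q}$-version with $q<2$, even for surfaces in $\R^3$.}
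\end{remark}

\section{Weak compactness of immersed submanifolds}\label{sec:compact}

We close with the compactness statement that accompanies Theorem~\ref{thm:main}. For $s=1$, compare \cite{CSW,CG} when $p>2$ and \cite{Lit,Li} when $p=2$. No uniform bound on $\beta$ in $W^{1-s,p'}$ is assumed.

\begin{theorem}
Assume \eqref{range}, with $p\leq3$ or $s>2/3$. Let $(g^i,\mathfrak S^i)$ be a sequence of weak solutions of class $(s,p)$ on $B_2\subset\R^n$, with coframes $\omega^{(i)}$ and flat connection forms $\Omega^{(i)}=d\phi^{(i)}+\beta^{(i)}$ as in \eqref{class}. Suppose that
\begin{enumerate}
\item the eigenvalues of the $g^i$ lie between two positive constants;
\item $\omega^{(i)}$ and $\phi^{(i)}$ are bounded in $W^{s,p}(B_2)$, and $\beta^{(i)}$ is bounded in $L^{sp}(B_2)$.
\end{enumerate}
Then, up to a subsequence and rigid motions, the associated immersions converge weakly in $W^{1+s,p}(B_1)$, or weakly-$*$ if $p=\infty$. The limit realises a weak solution of class $(s,p)$, whose coframe and connection form are the distributional limits of $\omega^{(i)}$ and $\Omega^{(i)}$.
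\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, the frames $F^{(i)}$ can be chosen bounded in $W^{s,p}(B_1)$. Pass to a subsequence along which $F^{(i)}\to F$ and $\omega^{(i)}\to\omega$ in $H^{1/2}(B_1)$ and almost everywhere. Then $F$ is orthogonal, $\omega$ is a non-degenerate coframe, and both are of class $W^{s,p}\cap L^\infty$.

The forms $d\iota^{(i)}=F^{(i)}\omega^{(i)}$ are bounded in $W^{s,p}$ and converge to $F\omega$. So, after translations, $\iota^{(i)}$ converges weakly to a map $\iota$ with $d\iota=F\omega$. By (F3), $\Omega^{(i)}=(F^{(i)})^\top dF^{(i)}\to F^\top dF$ as distributions. Theorem~\ref{thm:main}(2), applied to the limit, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D.~Auckly and L.~Kapitanski, Holonomy and Skyrme's model, \emph{Comm. Math. Phys.} 240 (2003); arXiv:math-ph/0211010.
\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
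\bibitem{BN} H.~Brezis and H.-M.~Nguyen, The Jacobian determinant revisited, \emph{Invent. Math.} 185 (2011).
\bibitem{CG} G.-Q.~Chen and T.~P.~Giron, Weak continuity of curvature for connections in $L^p$, arXiv:2108.13529.
\bibitem{CSW} G.-Q.~Chen, M.~Slemrod and D.~Wang, Weak continuity of the Gauss--Codazzi--Ricci system for isometric embedding, \emph{Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{CDS} S.~Conti, C.~De Lellis and L.~Sz\'ekelyhidi Jr., $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings, in \emph{Nonlinear Partial Differential Equations}, Abel Symp. 7, Springer, 2012.
\bibitem{HW} P.~Hartman and A.~Wintner, On the fundamental equations of differential geometry, \emph{Amer. J. Math.} 72 (1950).
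\bibitem{Li} S.~Li, Optimal regularity for the Pfaff system and isometric immersions in arbitrary dimensions, arXiv:2003.05595.
\bibitem{LPS} S.~Li, M.~R.~Pakzad and A.~Schikorra, Fractional Sobolev isometric immersions of planar domains, arXiv:2103.01723.
\bibitem{LS} S.~Li and X.~Su, On the fundamental theorem of submanifold theory and isometric immersions with supercritical low regularity, arXiv:2405.16249.
\bibitem{Lit} F.~Litzinger, Optimal regularity for two-dimensional Pfaffian systems and the fundamental theorem of surface theory, arXiv:1904.07631.
\bibitem{M1} S.~Mardare, The fundamental theorem of surface theory for surfaces with little regularity, \emph{J. Elasticity} 73 (2003).
\bibitem{M2} S.~Mardare, On Pfaff systems with $L^p$ coefficients and their applications in differential geometry, \emph{J. Math. Pures Appl.} 84 (2005).
\bibitem{Mi} P.~Mironescu, Decomposition of $\mathbb S^1$-valued maps in Sobolev spaces, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).
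\bibitem{NN} I.~Newell and L.~Nguyen, Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity, arXiv:2607.02412.
\bibitem{ST} E.~Stepanov and D.~Trevisan, On exterior differential systems involving differentials of H\"older functions, arXiv:2112.05565.
\bibitem{Sz} M.~Szopos, An existence and uniqueness result for isometric immersions with little regularity, \emph{Rev. Roumaine Math. Pures Appl.} 53 (2008).
\bibitem{Te} K.~Tenenblat, On isometric immersions of Riemannian manifolds, \emph{Bol. Soc. Brasil. Mat.} 2 (1971).
\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{WY} S.~Wenger and R.~Young, Constructing H\"older maps to Carnot groups, arXiv:1810.02700.
\bibitem{Y} L.~C.~Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936).
\end{thebibliography}

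\end{document}
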